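\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Coherent State Expectation Values for Matter Coupled to QGR:\\
The Full Gauge Group and Degenerate Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matter couples to Quantum General Relativity (QGR) through powers of the volume
operator and their commutators with holonomies. Sahlmann and Thiemann computed
coherent state expectation values of products of these operators for the gauge
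group U(1)$^3$, cubic graphs and non-degenerate triads. The later expansions
for SU(2) still need a non-zero classical volume. At zero volume, the results
available for general products are upper bounds in the Abelian model.

We treat SU(2) and arbitrary valence, both at non-zero volume and at zero
volume, including the state peaked on vanishing flux. At zero volume there are
three regimes, according to the strength of the classical singularity. We
compute the leading term in two of them and the sharp order of magnitude in the
third.

The Abelian model turns out to be misleading there. At a cubic vertex with
vanishing flux, the ratio of the SU(2) expectation value of the inverse volume
to the U(1)$^3$ one tends to zero in the semiclassical limit. At non-zero
volume we give the first quantum correction in closed form. It shows that
photons and massless scalars have different speeds on a flat cubic lattice.
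\end{abstract}

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------
In Quantum General Relativity (QGR), also called loop quantum gravity, matter
Hamiltonians remain well defined when the metric degenerates. The reason is
that inverse powers of the volume are expressed by operators $\hat q$,
commutators of holonomies with positive powers of the volume \cite{QSD}. The
expectation values of products of the $\hat q$ are the coefficients of the
effective matter Hamiltonians. On a smooth geometry they govern the corrections
to matter propagation. On a degenerate one they show what becomes of the
classical divergence.

Sahlmann and Thiemann \cite[Theorems 4.2 and 4.3]{ST} expanded these
expectation values to first order in the classicality parameter $t$ of the
complexifier coherent states. They replaced SU(2) by U(1)$^3$, took a cubic
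graph, and assumed that the flux polynomial $Q$ under the square root in the
volume does not vanish at the peak of the state.

The first two restrictions have since been relaxed. Giesel and Thiemann
\cite{GT} reduced the SU(2) problem, to any order in $t$, to polynomial
operators. First order corrections were then computed for polynomials
\cite{DL,LZ} and for the gravitational Hamiltonian on isotropic data
\cite{ZSH}. Li and Liu \cite{LL} have recently treated off-diagonal matrix
elements. These expansions of the volume all divide by an expectation value or
matrix element of $Q$, and so do not apply at zero volume. There, Brunnemann
and Thiemann \cite{BT} showed that the inverse volume is unbounded on spin
network states, and bounded its expectation value in U(1)$^3$ coherent states.
Giesel and Winnekens \cite{GW}, also for U(1)$^3$, extended \cite{ST} to higher
valence, evaluated a single $\hat q$ at zero flux, and refined the upper bounds
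for products. To our knowledge the actual size of such products at zero volume
has not been determined for either group.

We work with SU(2) and any valence, and obtain three results.
\begin{enumerate}
\item For $Q\neq0$ we give the first correction as an explicit differential
operator, with an error that is uniform for the small fluxes used in \cite{ST}
(Theorem \ref{th1}). At fixed flux it could also be extracted from
\cite{GT,LZ}. It corrects the coefficients printed in \cite{ST}.
\item Our main result concerns $Q=0$ (Theorem \ref{th2}). Let the classical
function behave like $|Q|^{-\kappa}$. For $\kappa<1$ the expectation value is a
Gaussian average of that function. For $\kappa=1$ a logarithm appears, whose
coefficient we compute. For $\kappa>1$ the sharp order exceeds the one
suggested by the width of the state by a factor $t^{(1-\kappa)/2}$.
\item At a cubic vertex the inverse volume is subject to a cancellation that
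occurs for SU(2) and not for U(1)$^3$ (Theorem \ref{th3}). The Abelian
substitution made in \cite{BT,GW} therefore changes orders of magnitude at the
singularity.
\end{enumerate}

The method avoids diagonalizing the volume. We only need the probability that
$Q$ lies in an interval as short as the shift caused by one holonomy. We obtain
it from the short time evolution generated by $Q$. This idea is H\"ormander's
\cite{Hor}, and Paul and Uribe \cite{PU} applied it to wave packets. Here it
has to be made uniform in the flux and to cope with the critical points of $Q$.
A symbol calculus on compact groups was developed for QGR in \cite{StT}.

Section \ref{s2} describes the states, and section \ref{s3} the operators and
the ranges of flux. Section \ref{s4} contains the theorems and their
application to the Hamiltonians. Section \ref{s5} treats propagation in flat
space, and section \ref{s6} lists what remains open.

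%------------------------------------------------------------------
\section{Complexifier Coherent States}\label{s2}
%------------------------------------------------------------------
Fix a vertex with $n\ge3$ outgoing edges, none of them closed. Our operators
act on these edges only, so the Hilbert space is $L^2(G)$ with
$G=\mathrm{SU}(2)^n$. Put $d=3n$. We use coordinates $y\in\R^d$ given by
$h_e=e^{-iy_e\cdot\sigma/2}$, and define the generators of left translations by
$(e^{iy\cdot J}\varphi)(h)=\varphi(e^{-iy\cdot\sigma/2}h)$. Then
\begin{equation}\label{ccr}
[J^i_e,J^j_e]=i\epsilon_{ijk}J^k_e,\qquad
h_eJ^j_eh_e^{-1}=J^j_e+\tfrac12\sigma_j .
\end{equation}
The dimensionless flux is $tJ$, where $t=\ell_P^2/a^2$ and $a$ is a length. The
normalized coherent state \cite{Hall,TW} peaked on fluxes $p\in\R^d$ and
holonomies $h^{(0)}$ is
\[
\psi(h)\propto\prod_e\sum_j(2j+1)e^{-tj(j+1)/2}
\chi_j\big(e^{p_e\cdot\sigma/2}h^{(0)}_eh_e^{-1}\big).
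\]
We write $\ev A=\ev{\psi,A\psi}$ and $[x]=1+|x|$. Throughout, $t$ is small and
$|p|\le K$ for an arbitrary fixed $K$. Constants $c,C>0$ and error terms may
depend on $K$, the vertex and the operator. They are uniform in $p$ and
$h^{(0)}$ over the stated ranges.

Call an operator \emph{invariant} if it commutes with right translations. It
then preserves the finite dimensional spaces of fixed spins and commutes with
$\Lambda=(1+J\cdot J)^{1/2}$. On any finite sum of these spaces it is a linear
combination of left translations. So if $A$ is invariant and bounded by a power
of $\Lambda$,
\begin{equation}\label{AF}
\ev A=(AF)(1),\qquad F(y)=\ev{e^{iy\cdot J}},
\end{equation}
where $F$ is regarded as a function on $G$ and $1$ is the identity.

To describe $F$, let $\gamma_e=|p_e|\coth|p_e|$ and let $\pi_e$ be the
projection onto $p_e$ in $\R^3$. Define a vector $b$ and a block diagonal
matrix $\Sigma$, both smooth at $p_e=0$, by
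\begin{equation}\label{bSigma}
b_e=\frac{1-\gamma_e}{2|p_e|^2}\,p_e,\qquad
\Sigma_e=\tfrac12\big(\pi_e+\gamma_e(1-\pi_e)\big).
\end{equation}
Let $W_0$ be the centered Gaussian density with covariance $\Sigma$.

\begin{Lemma}\label{wigner}
We have $F=F_0+O(t^\infty)$ in $C^\infty(G)$, where $F_0$ is supported in any
prescribed neighborhood of $y=0$, $\|F_0\|_{L^1}=O(t^{d/2})$, and
\begin{equation}\label{xi}
F_0(y)=\int W(z)e^{iy\cdot\xi}\,d^dz,\qquad \xi=\frac{p+\sqrt t\,z}{t}.
\end{equation}
Here $W=W_0+O(\sqrt t)$ in Schwartz space. The moments of $W$ of order
$0,1,2,3$ are $1$, $\sqrt t\,b$, $\Sigma+O(t)$ and $O(\sqrt t)$.
\end{Lemma}
\begin{proof}
It suffices to treat one edge. As in \cite{TW}, orthogonality of characters and
Poisson summation give $F=\mathcal Z(\zeta)/\mathcal Z(|p|)$, where
\[
\mathcal Z(\zeta)=\sum_{k\in\Z}\frac{\zeta+2\pi ik}{\sinh\zeta}
e^{(\zeta+2\pi ik)^2/t}
\]
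and $e^{\pm\zeta}$, with $|\mathrm{Im}\,\zeta|\le\pi$, are the eigenvalues of
$e^{iy\cdot\sigma/2}e^{p\cdot\sigma}$. Thus
\[
\cosh\zeta=\cosh|p|\cos\tfrac{|y|}2
+i\,\frac{p\cdot y}{|p||y|}\sinh|p|\sin\tfrac{|y|}2 .
\]
The matrix has norm $e^{|p|}$, so $\re\zeta^2\le|p|^2$. Equality requires
$\zeta=\pm|p|$, hence $h=1$. By compactness $F$ is exponentially small outside
any neighborhood of $1$. Inside a small one, so is the contribution of
$k\neq0$. Since $\mathcal Z$ is entire in $\cosh\zeta$, Cauchy's formula
extends these bounds to derivatives and to the zeros of $\sinh\zeta$.

Let $F_0$ be the quotient of the $k=0$ terms times a cutoff $\chi(y)$. Near
$y=0$ the functions $\zeta^2$ and $\zeta/\sinh\zeta$ are analytic in $(p,y)$,
and
\[
\zeta^2=|p|^2+ip\cdot y-\tfrac12y\cdot\Sigma y+O(|y|^3),\qquad
\frac\zeta{\sinh\zeta}=\frac{|p|}{\sinh|p|}\,e^{ib\cdot y+O(|y|^2)}.
\]
Consequently
\[
\int We^{iv\cdot z}d^dz=\chi(\sqrt t\,v)\exp\Big(-\tfrac12v\cdot\Sigma v
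+i\sqrt t\,b\cdot v+O(t|v|^2)+O(\sqrt t\,|v|^3)\Big).
\]
The remainders may be differentiated. If $\chi$ has small support, the right
side and its derivatives are bounded by $Ce^{-c|v|^2}$. The claims follow.
\end{proof}

We write $\E$ for the average over $x=p+\sqrt t\,z$ with weight $W_0(z)$.

%------------------------------------------------------------------
\section{Observables and Scales}\label{s3}
%------------------------------------------------------------------
Let
\[
Q(x)=\sum_{e<e'<e''}\epsilon_{ee'e''}\det(x_e,x_{e'},x_{e''})
\]
with real coefficients, not all zero. This includes the Ashtekar--Lewandowski
volume \cite{AL} at any vertex where it is non-zero. For rational $0<r\le1$ put
\begin{equation}\label{ops}
\hat V^r=|Q(tJ)|^{r/2},\qquad
\hat q^j_e(r)=\frac1t\tr\big(\sigma_jh_e\hat V^rh_e^{-1}\big).
\end{equation}
Up to a constant factor, $\hat q^j_e(r)$ is the SU(2) operator
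$\hat Q^j_e(v,r)$ of \cite{ST}. Because $Q$ is affine in each $x_e$,
\eqref{ccr} gives
\begin{equation}\label{shift}
h_eQ(J)h_e^{-1}=Q(J)+\tfrac12\,\sigma\cdot(\partial_eQ)(J).
\end{equation}
So both operators in \eqref{ops} are invariant. Their classical counterparts
are $|Q|^{r/2}$ and $\partial^j_e|Q|^{r/2}$.

A \emph{monomial} is an ordered product $\hat f=\hat f_1\hat f_2\cdots$ of
finitely many operators \eqref{ops}, with exponents $r_k$. If $N$ of the
factors are of type $\hat q$, set
\[
\mu=\sum_kr_k,\qquad \kappa=N-\frac\mu2,\qquad \nu=\mu-\kappa .
\]
The product of the classical factors $f_k$ is homogeneous of degree $\nu$ and
has the form
\begin{equation}\label{f}
f=B\,(\sgn Q)^N|Q|^{-\kappa},
\end{equation}
with a homogeneous polynomial $B$ of degree $2N$. We use the same notation for
real linear combinations of monomials with equal $N$ and $\mu$.

We call $p$ \emph{regular} if $|Q(p)|\ge|p|^3/K$ and $|p|\ge t^\alpha$, for a
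fixed $0<\alpha<\frac12$. This contains the range $|p|\sim t^\alpha$ of
\cite{ST}. We call $p$ \emph{degenerate} if
\begin{itemize}
\item[(a)] $|p|\le K\sqrt t$, or
\item[(b)] $|Q(p)|\le K\sqrt t\,|p|^2$ and $|\nabla Q(p)|\ge|p|^2/K$.
\end{itemize}
Case (a) contains the cosmological singularity $p=0$. Case (b) contains the
points of $Q=0$ with $\nabla Q\ne0$, which we call its smooth points. At a
cubic vertex they are the triads of rank two.

The typical flux and the typical spin in the state are
\[
\lambda=|p|+\sqrt t,\qquad j_*=\lambda/t .
\]
Two scales of $Q$ matter at a degenerate point. Its fluctuation is of order
$\sqrt t\,\lambda^2$. The shift \eqref{shift} is of order $t\lambda^2$, and
only on this smaller scale is the singularity of \eqref{f} cut off. We measure
$Q$ in units of the shift by introducing
\begin{equation}
D=\Lambda^{-2}Q(J),\qquad D_0(\xi)=Q(\xi)/|\xi|^2 .
\end{equation}
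Euler's identity $\xi\cdot\nabla D_0=D_0$ gives the first of the bounds
\begin{equation}\label{D0}
|\nabla Q(\xi)|\le3|\xi|^2|\nabla D_0(\xi)|,\qquad
|D_0(\xi)|\le C[z]/\sqrt t .
\end{equation}
The second holds for degenerate $p$ and $\xi$ as in \eqref{xi}, because $D_0$
is Lipschitz.

%------------------------------------------------------------------
\section{Coherent State Expectation Values}\label{s4}
%------------------------------------------------------------------
\subsection{Tools from Microlocal Analysis}
%------------------------------------------------------------------
Let $\Psi^m$ denote the invariant classical pseudodifferential operators of
order $m$ on $G$, scalar or $2\times2$ matrix valued. The symbol $S_A(\xi)$ is
the value at $y=0$ of $A$ applied to $e^{iy\cdot\xi}$, cut off away from the
support of $F_0$. By \eqref{AF} and Lemma \ref{wigner},
\begin{equation}\label{sym}
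\ev A=\int W(z)S_A(\xi)\,d^dz+O(t^\infty).
\end{equation}
We use the following standard facts \cite{Tay,See,Str}.
\begin{itemize}
\item[(P1)] $\Lambda^m\in\Psi^m$. Hence $D\in\Psi^1$, with principal symbol
$D_0$. For $T=D\Lambda^{-1}$ and smooth $\theta$, the operator $\theta(T)$ is
in $\Psi^0$ and has principal symbol $\theta(Q/|\xi|^3)$. Its symbol decreases
rapidly in the directions where $Q/|\xi|^3\notin\operatorname{supp}\theta$.
\item[(P2)] The principal symbol extends to a homomorphism on the norm closure
$\overline{\Psi^0}$. The supremum of its norm is the distance of the operator
from the compact operators.
\item[(P3)] (Egorov.) Conjugation by $e^{isD}$ preserves $\overline{\Psi^0}$,
is norm continuous in $s$ on each element, and transports principal symbols
along the Hamiltonian flow $\dot\xi_e=\pm\partial_eD_0\times\xi_e$. The sign
will play no role.
\item[(P4)] (Geometric optics.) There is $s_0>0$ such that, for scalar
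$A'\in\Psi^{m'}$ and $A''\in\Psi^{m''}$, for $|s|\le s_0$, and for
$v(y)=\int\tilde v(\xi)e^{iy\cdot\xi}d^d\xi$ supported near $y=0$,
\[
(A'e^{isD}A''v)(1)=\int e^{i\phi(s,0,\xi)}\mathsf a(s,\xi)\tilde v(\xi)\,d^d\xi
+\int\mathsf k(s,y)v(y)\,d^dy .
\]
The kernel $\mathsf k$ is smooth. The amplitude $\mathsf a$ is a classical
symbol of order $m'+m''$, smooth in $s$, whose principal part at $s=0$ is that
of $A'A''$. The phase is homogeneous of degree one in $\xi$ and solves
$\partial_s\phi=H(y,\partial_y\phi)$, $\phi|_{s=0}=y\cdot\xi$.
\end{itemize}
In (P4), $H=D_0\circ\mathcal J$, where
$\mathcal J_e(y,\xi)=\xi_e\pm\frac12y_e\times\xi_e+O(|y|^2|\xi|)$ is the symbol
of $J_e$ at $y$.

%------------------------------------------------------------------
\subsection{The Expectation Values at Regular Geometries}
%------------------------------------------------------------------
Put $\{f,f'\}=\sum_ex_e\cdot(\partial_ef\times\partial_ef')$. From \eqref{ccr},
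\[
e^{iy\cdot J}e^{iy'\cdot J}=e^{i(y+y'-\frac12y\times y'+\dots)\cdot J},\qquad
\tr(\sigma_jh_ee^{iy\cdot J}h_e^{-1})=\big(iy_e^j+O(|y|^3)\big)e^{iy\cdot J}.
\]
A factor $iy$ in the kernel is a derivative of the symbol. Therefore
\begin{equation}\label{calc}
S_{AA'}\equiv S_AS_{A'}+\tfrac i2\{S_A,S_{A'}\},\qquad
S_{\tr(\sigma_jh_eAh_e^{-1})}\equiv\partial_e^jS_A ,
\end{equation}
where $\equiv$ means equality up to terms two orders below the leading one.

Let $p$ be regular and let $\Gamma$ be the cone $|Q|>|\xi|^3/(2K)$. In
\eqref{sym} the region $|z|\ge c|p|/\sqrt t$ contributes $O(t^\infty)$, because
$\alpha<\frac12$. For small $c$ the remaining $\xi$ lie in a closed subcone of
$\Gamma$. Choose $\theta$ equal to $1$ near $0$ and supported in
$(-\frac1{2K},\frac1{2K})$, and split
\[
|Q(J)|^{r/2}=V_1+|Q(J)|^{r/2}\theta(T).
\]
By (P1), $V_1\in\Psi^{3r/2}$.

Insert this splitting into every factor of a monomial. In a term containing
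$\theta$, the rightmost $\theta(T)$ or $h_e\theta(T)h_e^{-1}$ acts on $A\psi$
with $A$ pseudodifferential. The result has norm $O(t^\infty)$ by (P1) and
\eqref{sym}. All other factors are bounded by powers of $\Lambda$. So only the
term built from the operators $V_1$ matters.

The symbol of $Q(J)$ is $Q$. By \eqref{calc} the symbol of $Q(J)^{2l}$ is
$\equiv Q^{2l}$. Choose $k$ with $kr=4l$. Then $V_1^k$ and $Q(J)^{2l}$ have the
same symbol in $\Gamma$, up to rapidly decreasing terms. If $v_0,v_1$ are the
first two terms of $S_{V_1}$, the second term for $V_1^k$ is $kv_0^{k-1}v_1$.
Hence $v_1=0$ in $\Gamma$. Now \eqref{calc} shows that the retained part of
$t^{-\nu}\hat f$ has, in $\Gamma$, the symbol
\[
\equiv f+\frac i2\sum_{k<l}\{f_k,f_l\}\prod_{m\neq k,l}f_m .
\]
We insert this in \eqref{sym} and expand about $z=0$, to third order in the
first term and to first order in the second. The moments in Lemma \ref{wigner}
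then give the following result.

\begin{Theorem}\label{th1}
For SU(2), any vertex, any monomial and regular $p$,
\[
\ev{\hat f}=\Big(f+t\mathcal Lf
+\frac{it}2\sum_{k<l}\{f_k,f_l\}\prod_{m\ne k,l}f_m\Big)(p)
+O\big(t^2|p|^{\nu-4}\big),
\]
where $\mathcal L=\sum_e\big(b_e\cdot\partial_e
+\frac12\Sigma_e^{ij}\partial_e^i\partial_e^j\big)$, with coefficients
\eqref{bSigma}.
\end{Theorem}

%------------------------------------------------------------------
\subsection{The Expectation Values at Degenerate Geometries}
%------------------------------------------------------------------
\textbf{Reduction to the spectral distribution of $D$:}
For $m\in\Z$ let $E_m$ be the spectral projection of $D$ for $[m,m+1)$. Let
$\cO^\beta$ be the space of invariant operators with
\[
\|E_lAE_m\|\le C_M[m]^\beta[l-m]^{-M}\quad\text{for every }M .
\]
Summing over intermediate projections, and using $[l]\le[m][l-m]$, one finds
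$\cO^\beta\cO^{\beta'}\subset\cO^{\beta+\beta'}$ and
\begin{equation}\label{schur}
|\ev{\varphi,A\varphi}|\le C\sum_m[m]^\beta\|E_m\varphi\|^2
\qquad(A\in\cO^\beta).
\end{equation}
Put $g(\tau)=(\sgn\tau)^N[\tau]^{-\kappa}$, with $\sgn0=1$. For some $M$,
\begin{equation}\label{incr}
|g(\tau)-g(\tau')|\le C[\tau]^{-\kappa-1}[\tau-\tau']^M .
\end{equation}

\begin{Lemma}\label{structure}
We have $\Psi^0\subset\cO^0$, and
\[
t^{-\nu}\hat f=\Lambda^\mu\big(Z_f\,g(D)+R\big),\qquad R\in\cO^{-\kappa-1},
\]
where $Z_f\in\Psi^0$ has principal symbol $B/|\xi|^{2N}$. The same holds with
$Z_f$ and $g(D)$ interchanged.
\end{Lemma}
\begin{proof}
Let $Z_e=\frac12\Lambda^{-2}\sigma\cdot(\partial_eQ)(J)\in\Psi^0$. By
\eqref{shift},
\begin{equation}\label{ke}
\hat q_e^j(r)=t^{3r/2-1}\Lambda^rk_e^j,\qquad
k_e^j=\tr\sigma_j\big(|D+Z_e|^{r/2}-|D|^{r/2}\big).
\end{equation}
Let $D'$ be $D$ or $D+Z_e$, with spectral projections $E'_l$. Since $D$ is
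scalar and of order one, $\delta(A)=D'A-AD$ maps $\Psi^0$ to itself. From
$\|(D'-l)E'_l\|\le1$ and $\|(D-m)E_m\|\le1$ we get
\[
\|E'_l\,\delta(A)E_m\|\ge(|l-m|-2)\,\|E'_lAE_m\| .
\]
Iteration gives $\|E'_lAE_m\|\le C_M[l-m]^{-M}$ for $A\in\Psi^0$. With $D'=D$
this is the first claim.

Now take $D'=D+Z_e$ and $c_m=\frac r2\sgn(m)[m]^{r/2-1}$. For all real $\tau$,
\[
|\tau|^{r/2}=|m|^{r/2}+c_m(\tau-m)+R_m(\tau),\qquad
|R_m(\tau)|\le C[m]^{r/2-2}[\tau-m]^2 .
\]
For $|\tau-m|<|m|/2$ this is Taylor's theorem, and otherwise each term obeys
the bound separately. Hence
\[
E_l\big(|D'|^{r/2}-|D|^{r/2}-c_mZ_e\big)E_m
=\sum_kE_lE'_kR_m(D')E'_kE_m-E_lR_m(D)E_m .
\]
By the previous estimate with $A=1$, the right side has norm at most
$C_M[m]^{r/2-2}[l-m]^{-M}$. Replacing $c_m$ by
$\frac r2\sgn(D)[D]^{r/2-1}$ makes an error of the same size. This proves the
formula for one factor $\hat q$. For one factor $\hat V^r$ it follows from
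$|\tau|^{r/2}=[\tau]^{r/2}+O([\tau]^{r/2-1})$.

Finally, for $Z\in\Psi^0$ write the commutator of $g(D)$ and $Z$ between $E_l$
and $E_m$ as that of $g(D)-g(m)$ and $Z$. By \eqref{incr} it lies in
$\cO^{-\kappa-1}$. So we may multiply the formulas for the single factors and
reorder them.
\end{proof}

For $\kappa\ge0$ the operator $Z_fg(D)+R$ is bounded. Since
$\ev{\Lambda^\mu}\le Cj_*^\mu$ by \eqref{sym}, we already have
\begin{equation}\label{crude}
|\ev{\hat f}|\le Ct^\nu j_*^\mu=C\lambda^\mu t^{-\kappa}
\qquad\text{for all }|p|\le K .
\end{equation}
To do better we need the distribution of $D$ on intervals of length one.

\medskip\noindent
\textbf{The spectral distribution:}
We first show that the set where $\nabla Q$ is small has little volume.

\begin{Lemma}\label{sublevel}
The set $\{|x|\le1,\ |\nabla Q(x)|\le\delta\}$ has volume at most $C\delta^3$.
\end{Lemma}
\begin{proof}
Say $\epsilon_{123}\ne0$, and fix $x_4,\dots,x_n$. A bounded translation of
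$x_1,x_2,x_3$ removes the terms bilinear in them, so that
$Q=\epsilon_{123}\det(x_1,x_2,x_3)+\sum_{i\le3}c_i\cdot x_i+\text{const}$. Fix
$x_3$ as well. The condition $|\partial_1Q|\le\delta$ confines $x_2$ to a
cylinder of radius $C\delta/|x_3|$, and $|\partial_2Q|\le\delta$ does the same
for $x_1$. The volume is at most
$C\int\min(1,\delta^4/|x_3|^4)\,d^3x_3\le C\delta^3$.
\end{proof}

Let $A',A''$ be scalar invariant pseudodifferential operators whose orders add
up to $\mu>0$, and let $A_0$ be the principal symbol of $A'A''$. Define
\[
\Phi(s)=\ev{A'e^{isD}A''},\qquad
\Phi_0(s)=\E\big(A_0(\xi)e^{isD_0(\xi)}\big),\quad\xi=x/t .
\]

\begin{Lemma}\label{llt}
Let $p$ be degenerate, $s=\sqrt t\,u$ and $|s|\le s_0$, with $s_0$ small. Then
\[
|\Phi(s)|+|\Phi_0(s)|\le Cj_*^\mu[u]^{-6/5},\qquad
|\Phi(s)-\Phi_0(s)|\le Cj_*^\mu\sqrt t\,[u]^3 .
\]
The bound on $\Phi_0$ holds for all $s$.
\end{Lemma}
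\begin{proof}
By \eqref{AF}, Lemma \ref{wigner} and (P4),
\begin{equation}\label{osc}
\Phi(s)=\int W(z)\,e^{i\phi(s,0,\xi)}\mathsf a(s,\xi)\,d^dz+O(t^{d/2}).
\end{equation}
Since $d\ge9$, the remainder is compatible with both bounds. Note also that
$[\xi]\le Cj_*[z]$.

At $s=0$, $y=0$ we have $\partial_s\phi=D_0$ and
\[
\partial_s^2\phi=\partial_\xi H\cdot\partial_yH
=\pm\tfrac12\sum_e\partial_eD_0\cdot(\partial_eD_0\times\xi_e)=0 .
\]
So $\phi(s,0,\xi)-sD_0(\xi)=O(|s|^3|\xi|)=O(\sqrt t\,|u|^3[z])$. Moreover
$\mathsf a-A_0=O\big([\xi]^\mu(|s|+|\xi|^{-1})\big)$, and
$|\xi|^{-1}=\sqrt t/|z+p/\sqrt t|$ is locally integrable in $z$. Together with
$W=W_0+O(\sqrt t)$ this proves the second bound.

For the first we need the gradient of the phase. Let $|\xi|=1$ and
$y_0=\partial_\xi\phi(s,0,\xi)$. By Hamilton--Jacobi theory, the trajectory of
$-H$ that starts at $(y_0,\xi)$ reaches $y=0$ at time $s$. Along it put
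$v=\nabla D_0(\mathcal J)$. Then $|y|\le C|s|$, $\dot y=-(1+O(|y|))v$ and
$\dot{\mathcal J}_e=\pm v_e\times\mathcal J_e$, so that $|\dot v|\le C|v|$. It
follows that
\[
y_0=s\,v(0)+O(s^2|v(0)|),\qquad v(0)=\nabla D_0(\xi)+O(|y_0|).
\]
For small $s_0$ this gives $|y_0|\ge\frac12|s||\nabla D_0(\xi)|$.

Change variables to $w=\sqrt t\,\xi=z+w_0$, where $w_0=p/\sqrt t$. The phase in
\eqref{osc} becomes $u\tilde\phi(w)$ with $\tilde\phi(w)=\phi(s,0,w)/s$. This
function is homogeneous of degree one and smooth on the unit sphere, uniformly
in $s$. By the last estimate and \eqref{D0},
\begin{equation}\label{grad}
|\nabla\tilde\phi(w)|\ge|\nabla Q(w)|/(6|w|^2).
\end{equation}

We may assume that $|u|$ is large. Put $\delta=|u|^{-2/5}$ and
\[
\mathcal B=\{|\nabla Q(w)|\le2\delta|w|^2\}\cup\{|w|\le2\delta^{1/3}\}.
\]
On $\mathcal B$ we have $[w]\le C[z]$. In case (a) this holds because $w_0$ is
bounded. In case (b) the angle between $w_0$ and the conical part of
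$\mathcal B$ is bounded below. That part has solid angle $O(\delta^3)$ by Lemma
\ref{sublevel}, and the ball has volume $O(\delta^3)$. So $\mathcal B$
contributes at most $Cj_*^\mu\delta^3=Cj_*^\mu|u|^{-6/5}$.

Use smooth cutoffs in $|\nabla Q|/(\delta|w|^2)$ and $|w|/\delta^{1/3}$ to
split off a part supported in $\mathcal B$. On the rest,
$|\nabla\tilde\phi|\ge\delta/6$ and $|w|\ge\delta^{1/3}$. Integrate by parts
there with $(iu)^{-1}|\nabla\tilde\phi|^{-2}\nabla\tilde\phi\cdot\nabla$. The
coefficient of this operator is $O(|u|^{-1}\delta^{-1})$. Each derivative of
the coefficient, the cutoffs, $\mathsf a$ or $W$ costs at most
$C\max(1,(\delta|w|)^{-1})\le C\delta^{-4/3}$. Each step therefore gains
$|u|^{-1}\delta^{-7/3}=|u|^{-1/15}$, and eighteen steps give the bound. For
$\Phi_0$ the same argument applies with $\tilde\phi=D_0$, for all $s$.
\end{proof}

Since $\Phi_0$ is integrable, $\rho(\tau)=\E\big(A_0\,\delta(D_0-\tau)\big)$
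exists as a continuous density. As $|u|^{1/6}[u]^{-6/5}$ is also integrable,
\begin{equation}\label{rho}
|\rho(\tau)|\le Cj_*^\mu\sqrt t,\qquad
|\rho(\tau)-\rho(0)|\le Cj_*^\mu\sqrt t\,(\sqrt t\,|\tau|)^{1/6}.
\end{equation}
An additional cutoff to $|\nabla Q|\le\delta_0|w|^2$ in the proof gives
$|\Phi_0|\le Cj_*^\mu\min(\delta_0^3,[u]^{-6/5})$, whose integral tends to zero
with $\delta_0$. So $\rho(0)$ is the usual surface integral over the smooth
points of $Q=0$.

Fix a Schwartz function $\omega\ge0$ of integral one, positive on $[-1,1]$,
with Fourier transform supported in $[-s_0,s_0]$. Fourier inversion, Lemma
\ref{llt} and dominated convergence in $u$ give, uniformly in $\tau$,
\begin{equation}\label{local}
\ev{A'\omega(D-\tau)A''}=\rho(\tau)+o(j_*^\mu\sqrt t).
\end{equation}

\medskip\noindent
\textbf{Evaluation of the expectation value:}
Put $\varphi=\Lambda^{\mu/2}\psi$. Then
\begin{equation}\label{window}
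\|E_m\varphi\|^2\le Cj_*^\mu\sqrt t,\qquad
\|D^k\varphi\|^2\le C_kj_*^\mu t^{-k}.
\end{equation}
The first bound follows from \eqref{local} with $A'=A''=\Lambda^{\mu/2}$. For
the second, differentiate \eqref{osc} $2k$ times at $s=0$. Use
$|\partial_s\phi|\le C[z]/\sqrt t$, from \eqref{D0}, and
$|\partial_s^i\phi|\le C[z]/t$ for $i\ge2$. Applying the first bound for
$|m|\le t^{-1/2}$ and the second beyond, we obtain
\begin{equation}\label{eps}
\sum_m[m]^{-\beta}\|E_m\varphi\|^2\le Cj_*^\mu\varepsilon_\beta,\qquad
\varepsilon_\beta=\begin{cases}t^{\beta/2},&\beta<1,\\
\sqrt t\,\ln(1/t),&\beta=1,\\ \sqrt t,&\beta>1.\end{cases}
\end{equation}
Lemma \ref{structure} and \eqref{schur} now give
$|\ev{\hat f}|\le C\lambda^\mu t^{-\kappa}\varepsilon_\kappa$ for every
$\kappa$.

Let $\kappa\le1$, so that $\varepsilon_{\kappa+1}=o(\varepsilon_\kappa)$. Then
$R$ is negligible. By \eqref{incr}, so is the difference between $g$ and
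$g*\omega$. Thus
\[
t^{-\nu}\ev{\hat f}=\int g(\tau)\ev{\Lambda^\mu Z_f\,\omega(D-\tau)}\,d\tau
+o(j_*^\mu\varepsilon_\kappa).
\]
Fix $L\ge1$. For $|\tau|\le L/\sqrt t$ we insert \eqref{local}, with
$A_0=B|\xi|^{-2\kappa}$, at a cost $o(j_*^\mu\varepsilon_\kappa)$. For larger
$|\tau|$ we have $|g|\le CL^{-1}t^{\kappa/2}[\sqrt t\,\tau]^{1-\kappa}$, and a
bound of this form survives convolution with $\omega$. By the Cauchy--Schwarz
inequality and \eqref{window}, this region contributes at most
$CL^{-1}j_*^\mu t^{\kappa/2}$. By \eqref{D0} the same holds for its
contribution to $\int g\rho$. Since $L$ is arbitrary,
\begin{equation}\label{grho}
t^{-\nu}\ev{\hat f}=\int g(\tau)\rho(\tau)\,d\tau+o(j_*^\mu\varepsilon_\kappa).
\end{equation}

We evaluate this using \eqref{rho} and the Gaussian decay of $\rho$ on the
scale $t^{-1/2}$. For $\kappa<1$, replacing $[\tau]$ by $|\tau|$ in $g$ costs
$O(j_*^\mu\varepsilon_{\kappa+1})$ and turns the integral into $t^{-\nu}\E f$.
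For $\kappa=1$ the integral is
$\rho(0)\int_{|\tau|\le t^{-1/2}}g\,d\tau+O(j_*^\mu\sqrt t)$, and
$t^\nu\rho(0)=\E(B\,\delta(Q))$.

\medskip\noindent
\textbf{The lower bound:}
Let $\kappa>1$ and $\hat f=\hat f_*^\dagger\hat f_*$, where $\hat f_*$ is a
linear combination of monomials as in section \ref{s3}. Then $B\ge0$. Assume
that
\begin{equation}\label{nonzero}
\begin{gathered}
B\ne0\text{ at some smooth point of }Q=0,\\
\text{and in case (b) also }B(p)\ge|p|^{2N}/K .
\end{gathered}
\end{equation}
Then $\rho(0)\ge cj_*^\mu\sqrt t$. Indeed, for bounded $w_0$ we restrict the
surface integral to a fixed neighborhood of a smooth point with $B\ne0$. For
large $w_0$ we are in case (b), where $|D_0(w_0)|\le K$,
$|\nabla D_0(w_0)|\ge1/(3K)$, and second derivatives of $D_0$ are $O(1/|w_0|)$.
So a piece of the surface of unit area lies at bounded distance from $w_0$, and
$A_0\ge cj_*^\mu$ on it.

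By Lemma \ref{structure},
$t^{-\nu/2}\hat f_*\psi=(g_*(D)Z_*+R_*)\varphi$, where
$|g_*|=[\tau]^{-\kappa/2}$ and $R_*\in\cO^{-\kappa/2-1}$. Let
$\Pi=\sum_{L\le m<2L}E_m$ for a large integer $L$. Take
$A''=Z_*\Lambda^{\mu/2}$ and $A'=A''^\dagger$ in \eqref{local}, and integrate
over $L\le\tau\le2L$. For $t$ small, depending on $L$, we find
\[
\|\Pi Z_*\varphi\|^2\ge(cL-C)j_*^\mu\sqrt t,\qquad
\|\Pi R_*\varphi\|^2\le CL^{-\kappa-1}j_*^\mu\sqrt t .
\]
The term $C$ in the first bound accounts for the smoothing of the two ends of
the interval by $\omega$. Both it and the second bound come from
\eqref{window}, and $c,C$ do not depend on $L$. For one sufficiently large $L$,
the term $\Pi g_*(D)Z_*\varphi$ therefore dominates $\Pi R_*\varphi$. Hence
$\|\hat f_*\psi\|^2\ge ct^\nu j_*^\mu\sqrt t$. This completes the proof of our
main result.

\begin{Theorem}\label{th2}
Consider SU(2) and any vertex. Let $\hat f$ be a monomial, or a linear
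combination with equal $N$ and $\mu$, with classical counterpart \eqref{f}. The
following hold as $t\to0$, uniformly for degenerate $p$.
\begin{itemize}
\item[(i)] If $\kappa<1$, then
$\ev{\hat f}=\E f+o(\lambda^\mu t^{-\kappa/2})$.
\item[(ii)] If $\kappa=1$, then
\[
\ev{\hat f}=\ln\frac1t\,\Big(\frac{1+(-1)^N}2\,\E\big(B\,\delta(Q)\big)
+o(\lambda^\mu t^{-1/2})\Big).
\]
\item[(iii)] If $\kappa>1$, then $|\ev{\hat f}|\le C\lambda^\mu t^{1/2-\kappa}$.
If moreover $\hat f=\hat f_*^\dagger\hat f_*$ satisfies \eqref{nonzero}, then
$\ev{\hat f}\ge c\lambda^\mu t^{1/2-\kappa}$.
\end{itemize}
\end{Theorem}

%------------------------------------------------------------------
\subsection{Application to the Hamiltonians}
%------------------------------------------------------------------
At a cubic vertex the edges are labelled $I\pm$, and $Q=\det Y$, where $Y$ has
rows $Y_I=\frac12(x_{I+}-x_{I-})$. Put $\hat q_I=\hat q_{I+}-\hat q_{I-}$ and
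\[
\hat w_I(r)=\tfrac12\epsilon^{IJK}\hat q_J(r)\times\hat q_K(r),\qquad
\hat e=\tfrac13\sum_I\hat q_I(\tfrac12)\cdot\hat w_I(\tfrac12).
\]
Up to normalization and the orientation signs of the edges, the scalar and
Maxwell Hamiltonians of \cite{ST} contain $\hat V$ and the following operators.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c|c}
\text{operator}&\text{classical function}&\mu&\kappa\\ \hline
\hat F_{\rm kin}=4^6\,\hat e^\dagger\hat e&|Q|^{-1/2}&3&9/2\\
\hat F^{IJ}_{\rm der}=(\frac83)^4\,\hat w_I(\frac34)^\dagger\cdot\hat w_J(\frac34)
&|Q|^{-1/2}(YY^T)_{IJ}&3&5/2\\
\hat F^{IJ}_{\rm el}=16\,\hat q_I(\frac12)\cdot\hat q_J(\frac12)
&|Q|^{1/2}(YY^T)^{-1}_{IJ}&1&3/2
\end{array}
\]
The first is the inverse volume. The last enters both the electric and the
magnetic term. In the first two lines $B$ contains powers of $Q$, which have
been cancelled.

\subsubsection{The First Quantum Correction}
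For small regular $p$, \eqref{bSigma} gives
$\mathcal Lf=\frac18\Delta_Yf+O(|p|^\nu)$. The bracket term in Theorem
\ref{th1} is imaginary and drops out of the symmetric coefficients. Write
$\mathsf p^2=YY^T$. Differentiation gives
\begin{align*}
\Delta_Y|Q|^m&=m(m-1)|Q|^m\tr\mathsf p^{-2},\\
\Delta_Y(|Q|^m\mathsf p^2)&=(\Delta_Y|Q|^m)\,\mathsf p^2+(6+4m)|Q|^m,\\
\Delta_Y(|Q|^m\mathsf p^{-2})&=(\Delta_Y|Q|^m)\,\mathsf p^{-2}
+|Q|^m\big(2\mathsf p^{-2}\tr\mathsf p^{-2}+(4-4m)\mathsf p^{-4}\big).
\end{align*}
With relative errors $O(t+t^2/|p|^4)$, we obtain
\begin{equation}\label{coeff}
\begin{aligned}
\ev{\hat V}&=|Q|^{1/2}\big(1-\tfrac t{32}\tr\mathsf p^{-2}\big),\\
\ev{\hat F_{\rm kin}}&=|Q|^{-1/2}\big(1+\tfrac{3t}{32}\tr\mathsf p^{-2}\big),\\
\re\ev{\hat F_{\rm der}}&=|Q|^{-1/2}\big(\mathsf p^2
+\tfrac{3t}{32}\mathsf p^2\tr\mathsf p^{-2}+\tfrac t2\big),\\
\re\ev{\hat F_{\rm el}}&=|Q|^{1/2}\big(\mathsf p^{-2}
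+\tfrac{7t}{32}\mathsf p^{-2}\tr\mathsf p^{-2}+\tfrac t4\mathsf p^{-4}\big).
\end{aligned}
\end{equation}
The first line agrees with the dimensionless formula in \cite{ST}. In place of
the other five coefficients, \cite{ST} has $\frac{1707}{512}$,
$\frac{1173}{128}$, $\frac{19}{32}$, $\frac{763}{512}$ and $-\frac{13}{16}$.
The gauge group is not the cause. The integral in \cite[Theorem 4.1]{ST} is a
Gaussian average of variance $t/4$ in $Y$, and so also yields
$\frac t8\Delta_Y$. The discrepancy arises in its expansion, which omits, for
instance, the product of two linear terms in the coefficient of
$f^{(2)}_{r/4}(1)$.

\subsubsection{The Mass Term and the Maxwell Hamiltonian at Zero Flux}
At $p=0$ the entries of $Y$ are independent Gaussians of variance $t/4$. By
Gram--Schmidt orthogonalization, $|\det Y|$ is $(t/4)^{3/2}$ times a product of
independent $\chi$-distributed variables with $1$, $2$ and $3$ degrees of
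freedom. In the same way $\E|Y_2\times Y_3|=t/2$. For
$\hat q_1(1)\cdot\hat q_1(1)$ we have $\kappa=1$ and
$B=\frac14|Y_2\times Y_3|^2$, and integration over $Y_1$ gives
$\E(B\,\delta(Q))=\frac14\sqrt{2/(\pi t)}\;\E|Y_2\times Y_3|$. The three parts
of Theorem \ref{th2} thus yield
\begin{gather*}
\ev{\hat V^r}\sim\Big(\frac t2\Big)^{3r/4}
\prod_{k=1}^3\frac{\Gamma(k/2+r/4)}{\Gamma(k/2)},\qquad
\ev{\hat q_1(1)\cdot\hat q_1(1)}\sim\sqrt{\frac t{32\pi}}\,\ln\frac1t,\\
c\,t^{-1/2}\le\ev{\hat F^{11}_{\rm el}}\le C\,t^{-1/2}.
\end{gather*}
Inserting the typical flux $\sqrt t$ into the classical Maxwell coefficient
would give only $t^{-1/4}$.

\subsubsection{The Kinetic and Derivative Terms at Zero Volume}
For these terms $B$ vanishes on $Q=0$, so the lower bound of Theorem \ref{th2}
does not apply. Whether the upper bound is attained depends on the gauge group.
In the U(1)$^3$ model the fluxes are $t$ times integer charges $n_e^j$, and
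$t\hat q_e^j$ is the change of $\hat V^r$ when $n_e^j$ is raised by one. At
$p=0$ the charges are independent, with weights proportional to
$e^{-t(n_e^j)^2}$ \cite{ST}.

\begin{Theorem}\label{th3}
At a cubic vertex, for SU(2) and uniformly for degenerate $p$,
\[
\ev{\hat F_{\rm kin}}=o(\lambda^3t^{-4}),\qquad
\ev{\hat F^{IJ}_{\rm der}}=o(\lambda^3t^{-2}).
\]
At $p=0$ these read $o(t^{-5/2})$ and $o(t^{-1/2})$. For U(1)$^3$ at $p=0$, in
contrast,
\[
\ev{\hat F_{\rm kin}}\ge c\,t^{-5/2},\qquad
\ev{\hat F^{II}_{\rm der}}\ge c\,t^{-1/2}.
\]
\end{Theorem}
\begin{proof}
\emph{The group SU(2).} Let $k_e$ be the bounded vector operator in \eqref{ke}.
It suffices to show, for all pairs of edges, that
\begin{equation}\label{cross}
\|(k_e\times k_{e'})\varphi\|^2=o(j_*^\mu\sqrt t).
\end{equation}
Put $U_e(s)=e^{is(D+Z_e)}e^{-isD}$ and $X_e(s)=\tr(\sigma U_e(s))$. Then
$\|X_e(s)\|\le C\min(1,|s|)$. The identity
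$|\tau|^{r/2}=C_r\int(1-e^{is\tau})|s|^{-1-r/2}ds$ gives
\begin{equation}\label{double}
k_e\times k_{e'}=C_r^2\iint\frac{ds\,ds'}{|ss'|^{1+r/2}}\,
X(s,s')\,e^{i(s+s')D},
\end{equation}
where $X(s,s')=X_e(s)\times\big(e^{isD}X_{e'}(s')e^{-isD}\big)$. We have
$\dot U_e=iU_e\,e^{isD}Z_ee^{-isD}$. By the Dyson series and (P3),
$U_e(s)\in\overline{\Psi^0}$. Its principal symbol is the ordered exponential
of $\frac i2\sigma\cdot\partial_eQ/|\xi|^2$ along the flow of $D_0$.

Let $Q(\xi)=0$, and choose a unit vector $\mathbf n$ orthogonal to
$Y_1,Y_2,Y_3$. On the linear subspace where all $\mathbf n\cdot Y_I$ vanish,
every $\partial_eQ$ is a multiple of a cross product of two of the $Y_I$, hence
parallel to $\mathbf n$. There the flow rotates each $\xi_e$ about $\mathbf n$,
and so preserves the subspace. On it the symbol of $U_e(s)$ therefore has the
form $e^{i\beta\,\mathbf n\cdot\sigma}$. Both factors of $X(s,s')$ then have
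symbols parallel to $\mathbf n$. We conclude that \emph{the principal symbol of
$X(s,s')$ vanishes on $Q=0$}.

Let $\Pi_L=\sum_{|m|\le L}E_m$. If $0\le\theta\le1$ equals $1$ near $0$, then
$(1-\theta(T))\Pi_L$ has finite rank. By (P1) and (P2), the distance of
$X(s,s')\theta(T)$ from the compact operators tends to zero as the support of
$\theta$ shrinks. So $X(s,s')\Pi_L$ is compact. Multiplied by $\Pi_L$, the
integral \eqref{double} converges in norm, so $(k_e\times k_{e'})\Pi_L$ is
compact too.

Its norm on the subspace $\Lambda>\Lambda_0$ thus tends to zero as
$\Lambda_0\to\infty$. For fixed $\Lambda_0$, the part of $\varphi$ with
$\Lambda\le\Lambda_0$ has squared norm $O(t^{d/2})$, by \eqref{AF} and Lemma
\ref{wigner}. With \eqref{window} we get
$\|(k_e\times k_{e'})\Pi_L\varphi\|^2=o(j_*^\mu\sqrt t)$ for each $L$. Finally
$k_e\times k_{e'}\in\cO^{r-2}\subset\cO^{-1}$, so \eqref{schur} and
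\eqref{window} give
\[
\|(k_e\times k_{e'})(1-\Pi_L)\varphi\|^2\le CL^{-1}j_*^\mu\sqrt t .
\]
As $L$ is arbitrary, \eqref{cross} follows.

\emph{The group U(1)$^3$.} Put $m_{Ij}=n^j_{I+}-n^j_{I-}$. Each integer matrix
$m$ with $|m|\le C/\sqrt t$ has probability at least $ct^{9/2}$. Let
$\tau=t\det m$, and let $\mathsf c$ be the cofactor matrix of $\sqrt t\,m$. The
eigenvalue of $\hat q^j_I(r)$ is $2^{-3r/2}t^{r-1}\mathsf M_{Ij}$, where
\[
\mathsf M_{Ij}=|\tau+\mathsf c_{Ij}|^{r/2}-|\tau-\mathsf c_{Ij}|^{r/2}.
\]
The singular matrix $m^0_{Ij}=(14\,\delta_{Ij}-Ij)/\sqrt{14}$ has cofactors
$\mathsf c_{Ij}=Ij$. For these cofactors and large $\tau$,
\[
\mathsf M_{Ij}=2\sum_{k\ \rm odd}\binom{r/2}k\tau^{r/2-k}I^kj^k .
\]
By the Cauchy--Binet formula,
\[
\det\mathsf M\sim8\binom{r/2}1\binom{r/2}3\binom{r/2}5\,\tau^{3r/2-9}
\Big(\det\big(I^{2l-1}\big)_{I,l=1}^3\Big)^2\neq0 .
\]
So there is $\tau_0$ such that $|\det\mathsf M|\ge c$ whenever
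$\tau\in[\tau_0,\tau_0+2]$ and $\sqrt t\,m$ is near $m^0$.

Choose the eight entries of $\sqrt t\,m$ other than the $(1,1)$ entry near
those of $m^0$. There are at least $ct^{-4}$ choices. Raising $m_{11}$ by one
changes $\tau$ by $\mathsf c_{11}\approx1$, so some $m_{11}$ puts $\tau$ in the
interval. Then $\det(\sqrt t\,m)=\sqrt t\,\tau$ is small, which forces
$\sqrt t\,m_{11}$ to be near $m^0_{11}$. These matrices have total probability
at least $c\sqrt t$. On them $\mathsf M$ is bounded and $|\det\mathsf M|\ge c$,
so the cross products of distinct rows are bounded below as well. Therefore
$\ev{\hat F_{\rm kin}}\ge c\sqrt t\,(t^{-1/2})^6$ and
$\ev{\hat F^{II}_{\rm der}}\ge c\sqrt t\,(t^{-1/4})^4$.
\end{proof}

%------------------------------------------------------------------
\section{Towards Dispersion Relations}\label{s5}
%------------------------------------------------------------------
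Consider flat data on a regular cubic lattice of spacing $\epsilon$. Then
$p_{I\pm}^j=\pm\eta\,\delta_I^j$ with $\eta=\epsilon^2/a^2$, and we assume
$\eta\ge t^\alpha$. With $\gamma=\eta\coth\eta$, the operator of Theorem
\ref{th1} acts on functions of $Y$ as
\[
\mathcal L=\sum_I\Big(\frac{1-\gamma}{2\eta}\frac\partial{\partial Y_{II}}
+\frac18\frac{\partial^2}{\partial Y_{II}^2}
+\frac\gamma8\sum_{j\ne I}\frac{\partial^2}{\partial Y_{Ij}^2}\Big).
\]
The off-diagonal coefficients receive no first order correction, by the
symmetry that flips the signs of one row and the corresponding column of $Y$.
The others are their classical values times $1+\beta t/\eta^2+O(t^2/\eta^4)$,
where
\[
\beta_{\rm kin}=\frac{24\gamma-15}{32},\qquad
\beta_{\rm der}=\frac{8\gamma+17}{32},\qquad
\beta_{\rm el}=\frac{24\gamma+5}{32}.
\]
For $\gamma\to1$ these agree with \eqref{coeff}.

The coefficients are the same at every vertex, so no graph averaging is needed.
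To this order every frequency is the classical lattice frequency times a
constant. For the massless scalar field the constant is
$c_{\rm sc}=1+\frac12(\beta_{\rm kin}+\beta_{\rm der})t/\eta^2$. For the
Maxwell field it is $c_{\rm em}=1+\beta_{\rm el}\,t/\eta^2$. Hence
\begin{equation}
c_{\rm em}-c_{\rm sc}=\frac{1+2\eta\coth\eta}8\,\frac t{\eta^2}
+O\Big(\frac{t^2}{\eta^4}\Big).
\end{equation}
For the choice $\eta=t^\alpha$ of \cite{ST} the leading term is
$\frac38t^{1-2\alpha}$.

It is observed in \cite{ST} that a frequency independent shift of the speed of
light cannot be detected with photons alone in a single geometry. The
difference between two species, however, is not removed by rescaling time.
Within this kinematical scheme the fluctuation correction thus has an effect
already in flat space.

%------------------------------------------------------------------
\section{Summary and Outlook}\label{s6}
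%------------------------------------------------------------------
We have extended the expectation value calculation of \cite{ST} to SU(2), to
arbitrary valence, and to degenerate geometries, where the expansions of
\cite{GT,LL} do not apply. For $\kappa>1$ the size of an expectation value is
set by a part of the state of weight $\sqrt t$, on which one holonomy changes
the volume by an amount comparable to the volume itself. The gauge group
matters on that part. For SU(2) at a cubic vertex the operators $\hat q_e$ are
parallel there to leading order, and for U(1)$^3$ they are not.

Several questions remain open. We have not determined the constant in Theorem
\ref{th2}(iii). For the SU(2) inverse volume at a cubic vertex we have only the
upper bound of Theorem \ref{th3}, and not the exact order. For fluxes that are
neither regular nor degenerate in our sense, such as triads of rank one with
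$|p|\gg\sqrt t$, we have only stated \eqref{crude}. We have not treated the
fermionic Hamiltonian, which contains an additional holonomy. Finally, the
states are kinematical, and conclusions about the resolution of singularities
would require physical ones.

\end{document}
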